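\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Topological dichotomy without strict ergodicity]
{Topological dichotomy without strict ergodicity: a proof by two twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37E35, 37A25, 30F30}
\keywords{Translation surface, Veech group, minimality, unique ergodicity}

\begin{abstract}
Cheung, Hubert and Masur found translation surfaces with infinitely generated Veech groups on which every direction is periodic or minimal, although some minimal directions are not uniquely ergodic. We give a short elementary proof of this theorem, of their general theorem on double covers of Veech surfaces, and of their billiard example. The proof applies powers of two fixed multi-twists in alternation and uses no dynamics on moduli space.
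\end{abstract}
\maketitle

\section{Introduction and Statement of Theorems}

A translation surface $(X,\omega)$ is a closed Riemann surface with a nonzero holomorphic $1$-form. It carries an area preserving straight line flow $\phi^\theta_t$ in each direction $\theta$. The surface satisfies \emph{topological dichotomy} if, in each direction that is not minimal, all flow lines are closed or are saddle connections. It satisfies \emph{strict ergodicity} if the flow is uniquely ergodic whenever it is minimal.

Veech (\cite{Ve2}) proved that both properties hold when the group $\SL(X,\omega)$ is a lattice, in which case $X$ is called a \emph{Veech surface}. His earlier examples (\cite{Ve1}) show that strict ergodicity can fail for a branched double cover of a torus. In genus $2$ it fails for all surfaces other than Veech surfaces (\cite{ChMa}), while in higher genus Smillie and Weiss (\cite{SmWe}) found non-Veech surfaces with both properties. Cheung, Hubert and Masur (\cite{CHM}) showed that the first property does not imply the second. The purpose of this paper is to give a simpler proof of their three theorems.

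A point is \emph{aperiodic} if its orbit under the affine group is infinite. It is a \emph{connection point} if each segment reaching it from a singularity can be prolonged to a saddle connection.

\begin{thm}\label{thm:main}
There exist translation surfaces with infinitely generated Veech group for which topological dichotomy holds and strict ergodicity fails. Every double cover of a Veech surface branched over a singularity and an aperiodic connection point is such a surface.
\end{thm}

\begin{thm}\label{thm:billiard}
For the unfolding of the triangle with angles $(\frac{2\pi}{5},\frac{3\pi}{10},\frac{3\pi}{10})$, topological dichotomy holds and strict ergodicity fails.
\end{thm}

Both will be deduced from the general theorem, which we state in a slightly more precise form than \cite{CHM}. A function on a double cover is \emph{odd} if the deck involution changes its sign.

\begin{thm}\label{thm:general}
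Let $\hat X$ be a double cover of a Veech surface $X$, branched over a singularity $P_0$ and a regular aperiodic point $P$. For uncountably many $\theta$ there is an odd measurable function $f:\hat X\to\{\pm1\}$ invariant under $\phi^\theta$. In particular $\hat X$ does not satisfy strict ergodicity.
\end{thm}

The only earlier proof that we know is the one in \cite{CHM}. It obtains a first short slit from the orbit closure theorem of Eskin, Marklof and Morris (\cite{EMM}) and a study of the components of the space of covers. Further slits come from two separate arguments, one using a configuration of seven cylinders on a non-arithmetic surface and the other using recurrence of Teichm\"uller geodesics. The Masur--Smillie criterion (\cite{MaSm}) completes the proof. The billiard requires a second induction, with five cases. Orbit closures also supply the first slit in the recent work of Wei and Yang (\cite{WeYa}) on the dimension of the set of nonergodic directions in genus $2$.

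We use none of these steps. Our main observation is that an affine orbit meets a cylinder at only finitely many rational heights, because a finitely generated subgroup of $\Q$ is cyclic (Lemma~\ref{lem:rational}). Consequently a horizontal twist can move a point with irrational second coordinate to one whose first coordinate is small and irrational. A vertical twist then does the same for the second coordinate, and so on forever. This one step both starts and continues the induction, whether or not $X$ is arithmetic. The billiard needs no new construction.

Several ideas are borrowed. Obtaining an invariant function as a limit of splittings with summable changes of area goes back to \cite{Ve1} and \cite{MaSm}, and Lemma~\ref{lem:limit} is an easy variant of the Masur--Smillie criterion. Twisting a slit inside a thin subcylinder of irrational height is the mechanism of \cite{CHM}. The relation between periodic points and rational heights is due to Gutkin, Hubert and Schmidt (\cite{GHS}). Moving an infinite orbit around by twists that rotate circles is also a known technique on character varieties; see \cite{PrXi}. The action of the affine group on the finitely generated group of periods is a standard tool (see \cite{KeSm}). The covers in Theorem~\ref{thm:main}, their topological dichotomy and the infinite generation of their Veech groups are due to Hubert and Schmidt (\cite{HuSc}); we include their short argument.

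\section{Background}

\subsection{Cylinders and twists}
Each translation surface comes with a finite nonempty set $\Sigma$ of \emph{singularities}, consisting of the zeroes of $\omega$ and possibly some marked points. The singularities of a cover are the points lying over singularities or branch points. A \emph{segment} is a straight segment with no singularity in its interior. An \emph{affine map} $\psi$ is an orientation preserving homeomorphism of the surface that preserves $\Sigma$ and has constant derivative $D\psi$. These derivatives form the Veech group, a discrete subgroup of $\SL(2,\R)$.

In a direction with no saddle connection every infinite half-orbit is dense (\cite{MaTa}). Thus all but countably many directions are minimal.

Cylinders are open and maximal. A direction is \emph{parabolic} if its saddle connections cut the surface into cylinders with commensurable moduli.

\begin{thm}[Veech \cite{Ve2}]\label{thm:veech}
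On a Veech surface, the direction of any saddle connection or closed flow line is parabolic. All other directions are uniquely ergodic.
\end{thm}

Choose one side of a cylinder $C$ as its \emph{base}. The \emph{level} $\ell_C(x)\in(0,1)$ of $x\in C$ is its height above the base divided by the height of $C$. A \emph{band} is a set of the form $\{x\in C:\ell_C(x)\le s\}$ with $0<s<1$.

Every parabolic direction has a \emph{twist} $T$. This is an affine map with parabolic derivative that fixes the saddle connections in that direction pointwise. In each cylinder $C$ of that direction it rotates the closed leaf of level $s$ by $k_Cs$ full turns, where $k_C$ is a nonzero integer. Hence a point of irrational level has forward $T$-orbit dense in its leaf, and in particular is aperiodic.

\subsection{Double covers and slits}\label{ss:covers}
Let $\pi:\hat X\to X$ be as in Theorem~\ref{thm:general}. By Lefschetz duality, the monodromy of $\pi$ along a loop in $X\setminus\{P_0,P\}$ is its intersection number with a fixed class
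$$c\in H_1(X,\{P_0,P\};\Z/2).$$
Both points are branch points, so $\partial c=P_0+P$. Therefore $c$ is represented by a path $\gamma$ from $P_0$ to $P$: take any such path and correct its class by a loop at $P_0$.

A \emph{slit} is a segment $\sigma$ from $P_0$ to $P$ in the class $c$. Loops that avoid $\sigma$ have trivial monodromy. So there is an odd, locally constant function $\hat X\setminus\pi^{-1}(\sigma)\to\{\pm1\}$, which we call a \emph{sign function} of $\sigma$.

An auxiliary surface will keep track of the class $c$ for us. Let $p:Y\to X$ be the finite unbranched cover defined by the kernel of $\pi_1(X)\to H_1(X;\Z/2)$. Lift $\gamma$ to $Y$, and let $o$ and $q$ be the initial and final points of the lift.

\begin{lemma}\label{lem:Y}
Every segment from $o$ to $q$ projects to a slit. The point $q$ is aperiodic, and $Y$ has two transverse parabolic directions.
\end{lemma}
\begin{proof}
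Such a segment and the lift of $\gamma$ form a loop in $Y$, and the projection of this loop is zero in $H_1(X;\Z/2)$. The kernel defining $Y$ is a characteristic subgroup, so all affine maps of $X$ lift to $Y$, and $q$ is aperiodic because $P$ is. Finally, each cylinder of $Y$ finitely covers a cylinder of $X$, so parabolic directions of $X$ are parabolic on $Y$.
\end{proof}

\subsection{The double pentagon}\label{ss:pentagon}
This subsection is needed only for the examples. Let $\zeta=e^{2\pi i/5}$, let $\Pi$ be the pentagon with vertices $\zeta^k$, and let $\iota(z)=\zeta^2+\zeta^3-z$. Gluing parallel sides of $\Pi$ and $\iota\Pi$ gives a Veech surface with one singularity $P_0$ (\cite{Ve2}), on which $\iota$ is an affine involution with derivative $-I$. We use the known fact that \emph{every nonzero element of $\Q(\zeta)$ points in a parabolic direction}. This is Leutbecher's theorem (\cite{Le}) on the cusps of the Hecke group $G_5$; see \cite{DFT} for its geometric form.

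Let $P$ and $Q=\iota P$ be the centers of the pentagons. The five sides and ten radii cut the surface into ten triangles, whose edges have holonomy in $\Z[\zeta]$. Hence
\begin{equation}\label{eq:pentagon}
\text{segments with endpoints in $\{P_0,P,Q\}$ have parabolic directions.}
\end{equation}
In particular $P$ is a connection point. It lies in the vertical cylinder between the side $[\zeta^2,\zeta^3]$ and the diagonal $[\zeta,\zeta^4]$, at level
$$\frac{-\cos(4\pi/5)}{\cos(2\pi/5)-\cos(4\pi/5)}=\frac{5+\sqrt5}{10}.$$
This is irrational, so $P$ is aperiodic.

\section{Preliminary lemmas}

\subsection{Bands and invariant functions}
We keep the notation of \S\ref{ss:covers}, and say that a band $B\subset X$ \emph{carries} a slit $\sigma$ if $\sigma\subset B\cup\{P_0\}$.

\begin{lemma}\label{lem:limit}
Let $\sigma_n$ be slits and let $B_n$ be a band in direction $\theta_n$ that carries both $\sigma_n$ and $\sigma_{n+1}$. If $\sum\area(B_n)<\infty$ and $\theta_n\to\theta$, then there is an odd measurable function $f:\hat X\to\{\pm1\}$ invariant under $\phi^\theta$.
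\end{lemma}
\begin{proof}
Let $f_n$ be a sign function of $\sigma_n$. The product $f_nf_{n+1}$ descends to a locally constant function $g$ on $X\setminus(\sigma_n\cup\sigma_{n+1})$. We claim that $g$ is almost everywhere constant outside $B_n$. Let $C$ be the cylinder defining $B_n$. Certainly $g$ is constant on the annulus $C\setminus B_n$. Flow in a direction without saddle connections, oriented so that $\ell_C$ decreases. An orbit can enter $B_n$ only from $C\setminus B_n$. So almost every point outside $B_n$ flows into $C\setminus B_n$ without meeting either slit, and the claim follows.

Changing signs successively, we may assume that $f_{n+1}=f_n$ almost everywhere outside $\pi^{-1}(B_n)$. Then $\|f_{n+1}-f_n\|_1\le4\area(B_n)$, so $f_n$ converges in $L^1$ to an odd function $f$ with values $\pm1$.

Fix $t$. A nonsingular orbit in direction $\theta_n$ that starts outside $\pi^{-1}(B_n)$ stays outside, and $f_n$ is constant along it. Hence
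$$\|f\circ\phi_t^{\theta_n}-f\|_1\le 2\|f-f_n\|_1+4\area(B_n)\longrightarrow0.$$
On the other hand $h\circ\phi_t^{\theta_n}\to h\circ\phi_t^\theta$ in $L^1$ for every $h\in L^1$. For continuous $h$ this is dominated convergence, and the general case follows by approximation since the flows preserve area. Thus $f\circ\phi_t^\theta=f$ almost everywhere.
\end{proof}

\subsection{Irrational levels}

\begin{lemma}\label{lem:rational}
Let $q$ be a point and $C$ a cylinder on any translation surface $Y$. Only finitely many rational numbers occur as levels in $C$ of points of the affine orbit of $q$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset\R^2$ be the group of holonomies of classes in $H_1(Y,\Sigma;\Z)$. It is finitely generated and spans $\R^2$. The additive group
$$\mathcal A=\{A\in M_2(\R):A\Lambda\subset\Lambda\}$$
therefore embeds in $\End(\Lambda)$ and is finitely generated too. It contains the derivative of every affine map.

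Fix a path $\alpha$ from $\Sigma$ to $q$, with holonomy $v$. Suppose that $\psi$ is affine and $\psi(q)\in C$. Join a singularity on the base of $C$ to $\psi(q)$ by a segment inside $C$, with holonomy $u$. This segment and $\psi(\alpha)$ both run from $\Sigma$ to $\psi(q)$, so $u\in D\psi\,v+\Lambda$. The level of $\psi(q)$ is $L(u)$, for a linear form $L$ that depends only on $C$. So all the levels in question lie in the finitely generated group $L(\mathcal Av+\Lambda)$. The intersection of this group with $\Q$ is cyclic, and has finitely many elements in $(0,1)$.
\end{proof}

Now let $Y,o,q$ be as in Lemma~\ref{lem:Y}. After applying an element of $\SL(2,\R)$ to all our surfaces, the two parabolic directions are horizontal and vertical. Levels will be measured from the bottom and from the left. The horizontal and vertical saddle connections cut $Y$ into finitely many open \emph{rectangles}. Each lies in one horizontal and one vertical cylinder, and the two levels identify it with $(0,1)^2$.

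The affine maps that fix $o$ form a subgroup of finite index containing both twists. Let $O$ be the orbit of $q$ under this subgroup. It is infinite.

\begin{lemma}\label{lem:twist}
Let $R$ be a rectangle, let $C,C'$ be its two cylinders in either order, and let $T$ be the twist in the direction of $C$. Suppose that $x\in O\cap C$ has irrational level in $C$, and let $0<\epsilon\le1$. Then for infinitely many $m>0$ the point $T^mx$ lies in $R$, and its level in $C'$ is irrational and less than $\epsilon$.
\end{lemma}
\begin{proof}
The closed leaf of $C$ through $x$ meets $R$ in an interval on which $\ell_{C'}$ is a bijection onto $(0,1)$. The points $T^mx$ are dense in the leaf, so infinitely many of them lie in this interval and have $\ell_{C'}<\epsilon$. Their levels in $C'$ are distinct, and by Lemma~\ref{lem:rational} only finitely many are rational.
\end{proof}

\begin{coro}\label{cor:start}
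Every horizontal or vertical cylinder of $Y$ contains a point of $O$ of irrational level.
\end{coro}
\begin{proof}
The closure of some rectangle contains infinitely many points of $O$, and one of the two coordinates takes infinitely many values on them. By Lemma~\ref{lem:rational} the statement holds for the corresponding cylinder. By Lemma~\ref{lem:twist} it passes from any cylinder to each cylinder that crosses it. Since $Y$ is connected and rectangles with a common side lie in a common cylinder, it holds for all of them.
\end{proof}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $e_0,e_1,\dots$ be any sequence of directions. It suffices to find a direction $\theta$, different from all of them, to which Lemma~\ref{lem:limit} applies. Indeed, there are then uncountably many such $\theta$. All but countably many are minimal, and none is ergodic because an odd function with values $\pm1$ is not constant.

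Fix a rectangle $R\subset Y$ with lower left corner $o$. For $n$ even, let $C_n$ be the horizontal cylinder containing $R$, let $T_n$ be the horizontal twist, and let $u_n=(1,0)$. For $n$ odd, take the vertical cylinder, the vertical twist and $u_n=(0,1)$. Replacing the twists by their inverses if necessary, we have
$$DT_n^{-m}u_{n+1}=u_{n+1}+m\lambda_nu_n\qquad\text{with }\lambda_n>0.$$

We construct affine maps $\psi_n$ of $Y$ fixing $o$, and closed arcs $I_n$ of directions. Write $q_n=\psi_n(q)$, and let $\theta_n$ be the direction of $D\psi_n^{-1}u_n$. We require that
\begin{enumerate}
\item[(a)] $q_n\in R$, and $s_n=\ell_{C_n}(q_n)$ is irrational and less than $2^{-n}$;
\item[(b)] $I_n$ has length at most $2^{-n}$ and contains $\theta_n$ in its interior;
\item[(c)] $\psi_{n+1}=T_n^{m}\psi_n$ for some $m=m_n$, and $I_{n+1}\subset I_n\setminus\{e_n\}$.
\end{enumerate}
Corollary~\ref{cor:start} gives a point of $O$ of irrational level in $C_1$, and Lemma~\ref{lem:twist} moves it to a point $q_0=\psi_0(q)$ satisfying (a). Choose $I_0$ as in (b). Suppose that $\psi_n$ and $I_n$ are given. By Lemma~\ref{lem:twist}, the map $\psi_{n+1}=T_n^m\psi_n$ satisfies (a) for infinitely many $m>0$. The corresponding $\theta_{n+1}$ is the direction of
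$$D\psi_n^{-1}(u_{n+1}+m\lambda_nu_n).$$
These directions are distinct and tend to $\theta_n$ as $m\to\infty$. So we can choose $m$ with $\theta_{n+1}$ in the interior of $I_n\setminus\{e_n\}$, and take for $I_{n+1}$ a small arc around it. This completes the construction. By (b) and (c), the $\theta_n$ converge to a direction $\theta$ different from every $e_n$.

Let $[o,q_n]$ be the segment in $R$ from the lower left corner to $q_n$, and let $Z_n$ be the band $\{\ell_{C_n}\le s_n\}$. Put
$$\sigma_n=p\,\psi_n^{-1}[o,q_n],\qquad B_n=p\,\psi_n^{-1}(Z_n).$$
By Lemma~\ref{lem:Y}, $\sigma_n$ is a slit. The maps $\psi_n^{-1}$ and $p$ take cylinders onto cylinders and respect levels, so $B_n$ is a band in direction $\theta_n$. Its area is at most $2^{-n}\area(Y)$.

The twist $T_n$ preserves levels in $C_n$. Hence $q_n$ and $q_{n+1}$ both have level $s_n$, and both $[o,q_n]$ and $[o,q_{n+1}]$ lie in $Z_n\cup\{o\}$. For the same reason $\psi_{n+1}^{-1}(Z_n)=\psi_n^{-1}(Z_n)$. Thus $B_n$ carries $\sigma_n$ and $\sigma_{n+1}$, and Lemma~\ref{lem:limit} applies.
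\end{proof}

The lattice property of $X$ was used only to provide two transverse parabolic directions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{ss:pentagon}, aperiodic connection points exist. Let $\hat X\to X$ be any cover as in the statement, branched over $P_0$ and $P$. Strict ergodicity fails by Theorem~\ref{thm:general}. For the other two properties we follow \cite{HuSc}.

A nonminimal direction of $\hat X$ contains a saddle connection. Its projection is a saddle connection, a closed flow line through $P$, or a segment between $\Sigma$ and $P$, and the last of these extends to a saddle connection. By Theorem~\ref{thm:veech}, $X$ decomposes into cylinders in this direction, and hence so does $\hat X$. This is topological dichotomy.

The directions of segments from $P$ to $\Sigma$ are dense. Otherwise an infinite sector at $P$ would map to $X\setminus\Sigma$ by a local isometry. This is impossible, since the sector contains arbitrarily large discs and the distance to $\Sigma$ is bounded. In each of these directions $P$ lies on a saddle connection, so the twist fixes $P$ and $P_0$. A power of it fixes the class $c$ and therefore lifts to $\hat X$. So the limit set of the Veech group of $\hat X$ is the whole circle. A finitely generated Fuchsian group with this limit set is a lattice (\cite[Chapter 10]{Be}). But $\hat X$ is not a Veech surface, since strict ergodicity fails. Hence its Veech group is infinitely generated.
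\end{proof}

\section{Proof of Theorem~\ref{thm:billiard}}

Let $X$ be the double pentagon. For a finite graph $G\subset X$ made of segments, let $X_G$ be obtained by cutting two copies of $X$ along $G$ and regluing them crosswise. It is a double cover of $X$, branched over the vertices of odd valence.

The unfolding $\hat X$ consists of ten rotated and ten reflected copies of the billiard table. Since the table is isosceles, each of the ten triangles of \S\ref{ss:pentagon} occurs once as a rotated copy and once as a reflected copy. Reflection in an edge leads to the adjacent triangle of $X$ and exchanges the two kinds. Therefore
$$\hat X=X_{G\,\cup\,\iota G\,\cup\,\partial\Pi},$$
where from now on $G$ is the union of the five radii of $\Pi$. The singularities of $\hat X$ lie over $P_0$, $P$ and $Q$, so topological dichotomy follows from \eqref{eq:pentagon}.

The cover $X_G$ is branched over $P_0$ and the aperiodic point $P$. By Theorem~\ref{thm:general} it has an odd invariant function with values $\pm1$ for uncountably many $\theta$. Let $F:X\to\{\pm1\}$ be the restriction of this function to the first copy of $X$. Invariance means that for each $t$ and almost every $x$,
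\begin{equation}\label{eq:cob}
F(\phi^\theta_tx)=(-1)^{N_G(x,t)}F(x),
\end{equation}
where $N_G(x,t)$ is the number of times the orbit from $x$ to $\phi_t^\theta x$ crosses $G$.

As $\iota$ reverses the flow, $F\circ\iota$ satisfies \eqref{eq:cob} for the graph $\iota G$. The function $\chi$ equal to $1$ on $\Pi$ and $-1$ on $\iota\Pi$ satisfies it for $\partial\Pi$. So $\chi\cdot F\cdot(F\circ\iota)$ satisfies it for the union of the three graphs, and defines an odd invariant function on $\hat X$ with values $\pm1$. Thus $\hat X$ has uncountably many nonergodic directions, and all but countably many of them are minimal.\qed

\begin{remark}
Section~5 of the arXiv version of \cite{CHM} works with a slit from $P$ to $Q$ whose midpoint $W$ is a regular Weierstrass point, in place of the graph above. Our proof also applies to the cover defined by such a slit. Mark the Weierstrass points, which does not change the affine group, let $G$ be the half of the slit from $W$ to $P$, and use $F\cdot(F\circ\iota)$.
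\end{remark}

\end{document}
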